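# A short proof of the Devyatkova–Olshanski theorem on virtual group algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group. Devyatkova and Olshanski proved that the large-$n$ limit of the group algebras $\mathbb C[G\wr S(n)]$, taken in the tame representations, is the centralizer algebra of Molev–Olshanski and Wan. We give an elementary proof for all $G$ at once. One explicit formula approximates every element of the centralizer algebra. It comes from inclusion–exclusion, and its convergence reduces to one estimate for averages of transpositions. The proof uses no characters, branching rules, symmetric functions or Hecke algebras.

## 1. Introduction

Two algebras extend the group algebra of $G\wr S(\infty)$.

- The *centralizer algebra* $\mathcal A=\bigcup_m\mathcal A_m$ is built from rook monoids. It is due to Molev and Olshanski [MO] for $G=\{1\}$ and to Wan [W] in general.
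- The *virtual group algebra* $\mathcal B=\bigcup_m\mathcal B_m$ consists of strong limits of elements of $\mathbb C[G\wr S(n)]$ in tame representations.

The main theorem of Devyatkova and Olshanski [DO, Theorems 6.5 and 11.3] identifies $\mathcal B_m$ with $\mathcal A_m$ for every $m$. According to [DO], the symmetric group case was announced in [O2].

**The known proof.** To my knowledge, the only previous proof is that of [DO]. Its hard part is to show that every element of $\mathcal A_m$ is a limit. This is done for a set of generators, using:

1. the structure theorem $\mathcal A_m\cong\mathcal A_0\otimes\widetilde{\mathcal H}_m$ of [MO, W], where $\widetilde{\mathcal H}_m$ is a variant of the degenerate affine Hecke algebra;
2. the description of $\mathcal A_0$ by shifted symmetric functions, and a character formula from [OO];
3. the spectra of tame representations restricted to the finite subgroups, their realization as inductive limits, and a branching rule for them;
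4. a cancellation of divergent terms in eigenvalues of central elements;
5. for wreath products, a second pass through these steps, with a further character computation.

**What is new.** We replace all five ingredients by an explicit approximating sequence, valid for every $a\in\mathcal A_m$ and linear in $a$ (Theorem 2). Its convergence also shows that $\mathcal A$ acts by bounded operators, which needs a separate argument in [DO]. We take only the definitions from [DO, MO, W].

Here is the idea. The rook monoid algebra is generated by the group and by commuting projections $p_i$, and each $p_i$ is a strong limit of simple group algebra elements $q_{i,n}$. One cannot just substitute $q_{i,n}$ for $p_i$ in an element of $\mathcal A$, because $n$ errors of size $1/n$ add up. For example, on a space where $\sum_ip_i$ is the scalar $\ell$, the sums $\sum_iq_{i,n}$ tend to $2\ell$. However, the sum of the *squared* errors tends to zero, so the substitution is valid in two-sided sums $\sum_ip_ix_ip_i$. Inclusion–exclusion writes every element of $\mathcal A$ in terms of iterated two-sided sums.

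**What is borrowed.** The approximation of a single $p_i$ by averaged transpositions is Step 7 in the proof of [DO, Theorem 6.5], and belongs to Olshanski's semigroup method [O1]. Our proof of the easier inclusion (Section 5) is a condensed form of Steps 1–6 there. Expansions like the one in Lemma 3 occur in the explicit bases of [MO, W] and are related to the partial permutations of Ivanov and Kerov [IK]. We derive ours directly.

## 2. Definitions and statements

Fix a finite group $G$. The case $G=\{1\}$ is that of the symmetric groups. Write $\mathbb N=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$ and $(m,n]=\{m+1,\dots,n\}$.

### Rook monoids and the algebra $\mathcal A$

Let $\Gamma(n)$ be the monoid of $n\times n$ matrices over $G\sqcup\{0\}$ with at most one nonzero entry in each row and column. Its group of units is $G(n)=G\wr S(n)$. We pad matrices with diagonal $1$'s, so that $\Gamma(n)\subset\Gamma(n+1)$, and denote the unions by $\Gamma(\infty)$ and $G(\infty)$. For $n\le\infty$, let $\Gamma_m(n)\subset\Gamma(n)$ and $G_m(n)\subset G(n)$ consist of the matrices whose first $m$ diagonal entries are $1$. We write $i\mapsto h(i)$ for the permutation underlying $h\in G(\infty)$.

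The *degree* of $\gamma\in\Gamma(\infty)$ is the number of its diagonal entries different from $1$. The degree of a linear combination is the largest degree of its terms. Then $\deg xy\le\deg x+\deg y$. Taking the upper left $r\times r$ corner defines a linear map $\theta_r:\mathbb C[\Gamma(\infty)]\to\mathbb C[\Gamma(r)]$ that does not increase degree.

The algebra $\mathcal A_m$ consists of the sequences $a=(a_n)_{n\ge m}$ such that
$$
a_n\in\mathbb C[\Gamma(n)]\text{ commutes with }\Gamma_m(n),\qquad \theta_n(a_{n+1})=a_n,\qquad \deg a:=\sup_n\deg a_n<\infty .
$$
Operations are termwise. Dropping the first term embeds $\mathcal A_m$ in $\mathcal A_{m+1}$, and $\mathcal A=\bigcup_m\mathcal A_m$.

Let $\varepsilon_i$ be the identity matrix with its $i$th diagonal entry replaced by $0$, and put $p_i=1-\varepsilon_i\in\mathbb C[\Gamma(\infty)]$. A *factorization* of $\gamma\in\Gamma(n)$ is an expression
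$$
\gamma=g\,\varepsilon_{j_1}\cdots\varepsilon_{j_s},\qquad g\in G(n),\tag{1}
$$
where $j_1,\dots,j_s$ are the zero columns of $\gamma$ in some order. Thus $g$ arises from $\gamma$ by placing an invertible $s\times s$ block where the zero rows meet the zero columns. The set of factorizations is finite, nonempty and independent of $n$.

In (1) we have $s\le\deg\gamma$, and $g_{ii}=1$ whenever $\gamma_{ii}=1$. In particular $\deg g\le\deg\gamma$, and $\Gamma_m(n)$ is generated by $G_m(n)$ and the $\varepsilon_i$ with $i\in(m,n]$.

### Tame representations and the algebra $\mathcal B$

For $\ell\ge0$ and an irreducible representation $\pi$ of $G(\ell)$, put
$$
T^\pi=\operatorname{Ind}_{G(\ell)\times G_\ell(\infty)}^{G(\infty)}(\pi\otimes1).
$$
These are exactly the irreducible tame representations ([L], [O1], [DO, §7.3]). We use only their definition. Let $T^\pi_n$ be the subspace of $G_n(\infty)$-fixed vectors.

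The following model contains all of them. Let $\Omega_\ell$ be the set of $\mathbb N\times\ell$ matrices over $G\sqcup\{0\}$ with exactly one nonzero entry in each column and at most one in each row. The *support* $S(\omega)$ of $\omega\in\Omega_\ell$ is the set of its $\ell$ nonzero rows. Let $H^\ell$ be the Hilbert space with orthonormal basis $\Omega_\ell$.

An element $\gamma\in\Gamma(\infty)$ acts on $H^\ell$ by sending $\omega$ to the matrix product $\gamma\omega$ if this lies in $\Omega_\ell$, and to $0$ otherwise. Then $G(\infty)$ acts unitarily, and $p_i$ is the orthogonal projection onto the span of the $\omega$ with $i\in S(\omega)$. Hence
$$
\sum_i\|p_iv\|^2=\ell\,\|v\|^2\qquad(v\in H^\ell).\tag{2}
$$
The space $H^\ell_n$ of $G_n(\infty)$-fixed vectors is spanned by the $\omega$ with $S(\omega)\subset[n]$, since all other basis vectors have infinite orbits. It is finite-dimensional and $\Gamma(n)$-invariant, and $\bigcup_nH_n^\ell$ is dense.

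Since $\Omega_\ell=G(\infty)/G_\ell(\infty)$, induction in stages gives a finite decomposition
$$
H^\ell\cong\bigoplus_{\pi\in\operatorname{Irr}G(\ell)}(T^\pi)^{\oplus\dim\pi}.\tag{3}
$$
The summands are cut out by projections in $\mathbb C[G(\ell)]$, acting by right multiplication, so they are $\Gamma(\infty)$-invariant. This is the action of $\Gamma(\infty)$ on $T^\pi$ used in [DO, §§4.7, 9.2], written with columns in place of rows.

Let $\mathcal E=\prod_{\ell,\pi}\operatorname{End}(T^\pi)$, where $\operatorname{End}$ denotes all bounded operators on the underlying Hilbert space. Call a sequence $(\alpha_n)$, defined for large $n$, *$m$-admissible* if
$$
\alpha_n\in\mathbb C[G(n)]\text{ commutes with }G_m(n),\qquad\sup_n\deg\alpha_n<\infty .
$$
The algebra $\mathcal B_m$ consists of the $m$-admissible sequences that converge strongly in every $T^\pi$, two sequences being identified when their limits agree. We regard $\mathcal B_m$ as the subalgebra of $\mathcal E$ formed by these limits, and put $\mathcal B=\bigcup_m\mathcal B_m$.

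**Theorem 1** (Devyatkova–Olshanski). *For $a\in\mathcal A_m$, each $T^\pi$ carries a unique bounded operator that agrees with $a_n$ on $T_n^\pi$ for all $n\ge m$. The resulting map $\iota:\mathcal A\to\mathcal E$ is an injective algebra homomorphism, and*
$$
\iota(\mathcal A_m)=\mathcal B_m\qquad(m=0,1,2,\dots).
$$
*Thus $F=\iota^{-1}:\mathcal B\to\mathcal A$ is the unique isomorphism compatible with the actions in all $T^\pi$, and $F(\mathcal B_m)=\mathcal A_m$.*

By (3), boundedness, equality and strong convergence of the operators in question hold in all $T^\pi$ if and only if they hold in all $H^\ell$. Also, $H_n^\ell$ is the corresponding sum of the spaces $T_n^\pi$. We therefore work only with the spaces $H^\ell$.

### The approximation formula

The formula has three ingredients.

**Local parts.** Let $\partial_i\gamma$ be the matrix obtained from $\gamma$ by replacing its $i$th row and column by those of the identity matrix. The $\partial_i$ extend to commuting linear operators on $\mathbb C[\Gamma(\infty)]$. For $a\in\mathcal A_m$ and $D\subset(m,n]$, put
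$$
c_D=\prod_{i\in D}(1-\partial_i)\prod_{j\in(m,n]\setminus D}\partial_j\;(a_n)\ \in\mathbb C[\Gamma(n)].\tag{4}
$$
This does not depend on $n$, because $\partial_{n+1}a_{n+1}=\theta_n(a_{n+1})=a_n$.

**Averaged transpositions.** For $i\ne j$ and $u\in G$, consider the involution in $G(\infty)$ with entry $u$ at $(i,j)$, entry $u^{-1}$ at $(j,i)$, and entry $1$ at $(k,k)$ for all $k\ne i,j$. Let $t_{ij}$ be the average of these $|G|$ involutions, and let $t_{ii}=1$. Put
$$
q_{i,n}=\frac1n\sum_{j=1}^n(1-t_{ij})\quad(i\le n),\qquad q_{i,n}=0\quad(i>n).
$$
These elements of $\mathbb C[G(n)]$ are self-adjoint and have degree at most $2$. Since $ht_{ij}h^{-1}=t_{h(i)h(j)}$, we have
$$
h\,q_{i,n}h^{-1}=q_{h(i),n}\qquad(h\in G(n)).\tag{5}
$$

**Substitution.** For $\gamma\in\Gamma(n)$, let $L_n(\gamma)$ be the average of
$$
g\,(1-q_{j_1,n})\cdots(1-q_{j_s,n})
$$
over all factorizations (1). Extend $L_n$ to a linear map $\mathbb C[\Gamma(n)]\to\mathbb C[G(n)]$.

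**Theorem 2.** *Let $a\in\mathcal A_m$ have degree at most $d$. For $n>m$ put*
$$
\alpha_n=\sum_{k=0}^d\frac1{k!}\sum_{\substack{i_1,\dots,i_k\in(m,n]\\ \text{distinct}}}q_{i_1,n}\cdots q_{i_k,n}\;L_n\big(c_{\{i_1,\dots,i_k\}}\big)\;q_{i_k,n}\cdots q_{i_1,n}.\tag{6}
$$
*Then $(\alpha_n)$ is $m$-admissible, with $\deg\alpha_n\le7d$. On each $H^\ell$ it converges strongly to a bounded operator that agrees with $a_r$ on $H_r^\ell$ for every $r\ge m$.*

## 3. Two lemmas

**Lemma 3** (inclusion–exclusion). *Let $a\in\mathcal A_m$ have degree at most $d$. Then:*

- (a) $a_n=\sum_{D\subset(m,n]}c_D$ *for all* $n\ge m$;
- (b) $\deg c_D\le d$, *and* $c_D=0$ *if* $|D|>d$;
- (c) $p_ic_D=c_Dp_i=c_D$ *for* $i\in D$;
- (d) $hc_Dh^{-1}=c_{h(D)}$ *for* $h\in G_m(\infty)$.

*Proof.* (a) Expand the identity operator $\prod_{i\in(m,n]}\big((1-\partial_i)+\partial_i\big)$ and apply it to $a_n$.

(b) The $\partial_i$ do not increase degree. If $|D|>d$, every matrix $\gamma$ occurring in $a_n$ has $\gamma_{ii}=1$ for some $i\in D$, and then $(1-\partial_i)\gamma=0$.

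(c) For every $x$ we have $\varepsilon_i\,\partial_i(x)=\varepsilon_ix\varepsilon_i$, since both sides set the $i$th row and column to zero. As $a_n$ commutes with $\varepsilon_i$,
$$
\varepsilon_i\cdot(1-\partial_i)(a_n)=\varepsilon_ia_n-\varepsilon_ia_n\varepsilon_i=0 .
$$
Left multiplication by $\varepsilon_i$ commutes with $\partial_j$ for $j\ne i$, so (4) gives $\varepsilon_ic_D=0$. Symmetrically, $c_D\varepsilon_i=0$.

(d) Choose $n$ in (4) with $h\in G_m(n)$. Then use $ha_nh^{-1}=a_n$ and $h\,\partial_i(x)\,h^{-1}=\partial_{h(i)}(hxh^{-1})$. ∎

The next lemma contains all the estimates. We use two standard facts about uniformly bounded sequences of operators: strong convergence can be checked on a set with dense span, and it is preserved by products.

**Lemma 4** (two-sided substitution). *On $H=H^\ell$ the following hold.*

- (a) *For each $i$, $q_{i,n}\to p_i$ strongly.*
- (b) *Let $x_{i,n}$ be operators with $\|x_{i,n}\|\le C$ for all $i,n$, and suppose that $x_{i,n}\to x_i$ strongly for each $i$. Then*
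$$
\Big\|\sum_iq_{i,n}x_{i,n}q_{i,n}\Big\|\le8\ell C,\qquad \sum_iq_{i,n}x_{i,n}q_{i,n}\longrightarrow\sum_ip_ix_ip_i\quad\text{strongly}.
$$

*Proof.* Let $K=\bigoplus_{i\in\mathbb N}H$ be the Hilbert direct sum. Define $Q_n,P:H\to K$ by
$$
Q_nv=(q_{i,n}v)_i,\qquad Pv=(p_iv)_i .
$$
By (2), $P$ is bounded. We claim that
$$
\|Q_n\|^2\le8\ell\qquad\text{and}\qquad Q_n\to P\ \text{ strongly}.\tag{7}
$$

The contraction $t_{ij}$ fixes every basis vector whose support avoids $i$ and $j$. Hence
$$
\|(1-t_{ij})v\|^2\le4\|(1-\varepsilon_i\varepsilon_j)v\|^2\le4\big(\|p_iv\|^2+\|p_jv\|^2\big).
$$
By the Cauchy–Schwarz inequality and (2),
$$
\|Q_nv\|^2\le\frac1n\sum_{i,j\le n}\|(1-t_{ij})v\|^2\le8\sum_{i\le n}\|p_iv\|^2\le8\ell\,\|v\|^2 .
$$

It now suffices to check convergence on a basis vector $\omega$. Let $S=S(\omega)$, and take $n$ so large that $S\subset[n]$.

- If $i>n$, then $q_{i,n}\omega=p_i\omega=0$.
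- If $i\in[n]\setminus S$, then $p_i\omega=0$, and $(1-t_{ij})\omega=0$ unless $j\in S$. So $\|(q_{i,n}-p_i)\omega\|\le2\ell/n$.
- If $i\in S$, then $(p_i-q_{i,n})\omega=\frac1n\sum_{j\le n}t_{ij}\omega$. For $j\notin S$, the vector $t_{ij}\omega$ is a combination of basis vectors with support $(S\setminus\{i\})\cup\{j\}$, so these vectors are pairwise orthogonal. Hence $\|(q_{i,n}-p_i)\omega\|\le(\ell+\sqrt n)/n$.

Adding the squares gives
$$
\|(Q_n-P)\omega\|^2\le\frac{4\ell^2}{n}+\frac{\ell(\ell+\sqrt n)^2}{n^2}\longrightarrow0 .
$$
This proves (7), and hence (a).

For (b), let $X_n=\bigoplus_ix_{i,n}$ and $X=\bigoplus_ix_i$ act on $K$. The two sums in (b) are $Q_n^*X_nQ_n$ and $P^*XP$, so (7) gives the norm bound. On the $i$th summand of $K$, the operators $X_n$ and $Q_n^*$ act as $x_{i,n}$ and $q_{i,n}$, which converge strongly to $x_i$ and $p_i$. Both sequences are uniformly bounded, so $X_n\to X$ and $Q_n^*\to P^*$ strongly. Together with (7), this gives $Q_n^*X_nQ_n\to P^*XP$ strongly. ∎

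## 4. Proof of Theorem 2

**Admissibility.** By construction $\deg L_n(\gamma)\le3\deg\gamma$. So each term of (6) has degree at most $4k+3d\le7d$.

Conjugation by $h\in G(n)$ maps the factorizations of $\gamma$ bijectively onto those of $h\gamma h^{-1}$. By (5), it follows that $hL_n(x)h^{-1}=L_n(hxh^{-1})$. By (5) and Lemma 3(d), conjugation by $h\in G_m(n)$ therefore permutes the terms of (6). Thus $\alpha_n$ commutes with $G_m(n)$.

**Convergence.** Fix $\ell$. Each $1-q_{j,n}$ is a convex combination of group elements, so $\|L_n(\gamma)\|\le1$ on $H^\ell$. By Lemma 4(a) and (1), $L_n(\gamma)\to\gamma$ strongly. Consequently $L_n(c_D)\to c_D$ strongly for each $D$. Moreover, $\|L_n(c_D)\|$ is at most the sum of the absolute values of the coefficients of $c_D$. By Lemma 3(d), this sum depends only on $|D|$.

Fix $k$. To each $(i_1,\dots,i_k)\in\mathbb N^k$ attach the operator $L_n(c_{\{i_1,\dots,i_k\}})$ if the indices are distinct and lie in $(m,n]$, and $0$ otherwise. This family is bounded uniformly in $n$ and in the indices, and it converges strongly for each fixed tuple.

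Apply Lemma 4(b) to the sum over $i_k$. The result is a family indexed by $(i_1,\dots,i_{k-1})$ with the same two properties. So we may apply the lemma again to the sums over $i_{k-1},\dots,i_1$ in turn. It follows that $\alpha_n$ converges strongly to the bounded operator
$$
x=\sum_{k=0}^d\frac1{k!}\sum_{\substack{i_1,\dots,i_k>m\\ \text{distinct}}}p_{i_1}\cdots p_{i_k}\;c_{\{i_1,\dots,i_k\}}\;p_{i_k}\cdots p_{i_1},
$$
where the inner sum is an iterated strong sum.

**The limit.** Let $r\ge m$ and $v\in H_r^\ell$. The $p_i$ commute, and $p_iv=0$ for $i>r$. So only indices in $(m,r]$ contribute to $xv$. By Lemma 3(c), the factors $p_i$ can be deleted from the remaining terms. Each $k$-element set occurs $k!$ times, so Lemma 3(a) and (b) give
$$
xv=\sum_{D\subset(m,r]}c_Dv=a_rv .\qquad∎
$$

## 5. Proof of Theorem 1

**Faithfulness.** We first show that $\mathbb C[\Gamma(r)]$ acts faithfully on
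$$
V_r=\bigoplus_{\ell\ge0}H_r^\ell .
$$
This space is finite-dimensional, since $H_r^\ell=0$ for $\ell>r$.

Let $y=\sum y_\gamma\gamma\ne0$. Among the $\gamma$ with $y_\gamma\ne0$, choose one with the largest number $\ell$ of nonzero columns. Choose $\omega\in\Omega_\ell$ whose support is the set of these columns. If $\gamma'\omega=\gamma\omega$, then $\gamma'$ agrees with $\gamma$ in these columns, so by maximality $\gamma'=\gamma$ or $y_{\gamma'}=0$. Hence the coefficient of $\gamma\omega$ in $y\omega$ is $y_\gamma\ne0$.

**The map $\iota$.** By Theorem 2, the bounded operator $\iota(a)$ exists and $\iota(\mathcal A_m)\subset\mathcal B_m$. It is unique because $\bigcup_rH_r^\ell$ is dense. For the same reason, it does not depend on the choice of $m$ with $a\in\mathcal A_m$. Since $\iota(a)$ preserves $V_r$ and acts there as $a_r$ for all $r\ge m$, the map $\iota$ is an algebra homomorphism. It is injective by faithfulness.

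**Every limit lies in $\iota(\mathcal A_m)$.** Let $x\in\mathcal B_m$ be the limit of an $m$-admissible sequence $(\alpha_n)$ with $\deg\alpha_n\le d$. Then $x$ commutes with $G_m(\infty)$.

For $m<i\le n$, the operator $q_{i,n}$ is within $2m/n$ in norm of
$$
\frac1n\sum_{j\in(m,n]}(1-t_{ij})\in\mathbb C[G_m(\infty)] .
$$
By Lemma 4(a), $x$ therefore commutes with $p_i$ for all $i>m$. So $x$ commutes with $\Gamma_m(\infty)$, and it preserves $H_r^\ell=\bigcap_{i>r}\ker p_i$ for each $r\ge m$.

Let $\omega,\omega'\in\Omega_\ell$ be supported in $[r]$, and let $g\in G(\infty)$. Then $g\omega=\omega'$ if and only if $\theta_r(g)\omega=\omega'$. Hence
$$
\langle\theta_r(\alpha_n)\omega,\omega'\rangle=\langle\alpha_n\omega,\omega'\rangle\longrightarrow\langle x\omega,\omega'\rangle .
$$
By faithfulness and finite-dimensionality, for each $r\ge m$ the limit
$$
a_r=\lim_{n\to\infty}\theta_r(\alpha_n)\in\mathbb C[\Gamma(r)]
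$$
exists, and it acts on $V_r$ as $x$. By faithfulness again, $a_r$ commutes with $\Gamma_m(r)$.

The relations $\theta_r\theta_{r+1}(\alpha_n)=\theta_r(\alpha_n)$ and $\deg\theta_r(\alpha_n)\le d$ pass to the limit. They give $\theta_r(a_{r+1})=a_r$ and $\deg a_r\le d$. Thus $a=(a_r)_{r\ge m}$ lies in $\mathcal A_m$, and $\iota(a)=x$. ∎

**Remark.** The last argument uses only weak operator convergence of $(\alpha_n)$. Together with Theorem 2, it shows that replacing strong by weak convergence in the definition of $\mathcal B_m$ gives the same subset of $\mathcal E$.
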